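\documentclass[pra,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Arbitrary particle spectra in the spin modes of a trapped two-component Bose-Einstein condensate within one sound crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which states of the spin modes of a harmonically trapped, one-dimensional two-component condensate can be produced by varying only the trap frequency. The treatment is exact within Thomas-Fermi hydrodynamics of the Bogoliubov modes. It keeps the inhomogeneous profile, all the modes and drives of any strength. Protocols that last one crossing of the cloud by spin sound are in one-to-one correspondence with the final size of the cloud and the sequence of pair-creation amplitudes. Every spectrum with $\sum_n n^2N_n<\infty$ can thus be created, with prescribed squeezing phases and with no resonance condition on the interactions. In particular, one mode can be amplified by any amount while all the other spin modes end in their vacuum. No shorter protocol can do this, and we find the best single-mode fraction at each shorter duration in closed form. It is independent of the gain. We also find the minimal duration when the density modes must end in their vacuum, and bound the error due to the spin quantum pressure.
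\end{abstract}

\maketitle

\section{Introduction}

A quantum field on a time-dependent background does not stay in its vacuum. Pairs of quanta are produced, as happens in an expanding universe \cite{Parker} and in a cavity with a moving wall \cite{Moore}. Atomic Bose-Einstein condensates bring this process into the laboratory, with phonons playing the part of the field \cite{Fedichev}. Experiments have measured the spectra left by programmed expansion histories \cite{Viermann,Sparn} and the entanglement of parametrically created pairs \cite{Gondret}. Parametric excitation has also been observed in the spin channel of a two-component superfluid \cite{Cominotti}.

Butera and Carusotto \cite{BC} proposed to let the density of a trapped two-component condensate act as the background for its spin modes. They studied three trap protocols, namely a release, an inversion and a short kick, using a homogeneous model with an adjusted spectrum and numerical simulations. The two expansions left almost no trace in the spin correlations. The breathing motion after the kick gave a strong signal when the interaction constants put a spin mode near half the breathing frequency. This leaves open which spin states the trap can produce at all, and how quickly.

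Parts of this question have been treated in other settings. Particle creation in a homogeneous system is a one-dimensional scattering problem \cite{Schmidt24}. Schmidt and Floerchinger \cite{Schmidt26} recently used this fact to reconstruct an expansion history from the spectrum and phase given on a continuum of wave numbers. Pump waveforms that realize a prescribed frequency mixing in a parametric oscillator were obtained in Ref.~\cite{Cortinovis}, provided the target is realizable. Backgrounds that create no particles were studied in Refs.~\cite{Vachaspati,Dupays}. For the discrete modes of a Luttinger liquid, Rahmani and Chamon \cite{RC} found numerically that ground-state transfer becomes almost perfect beyond a time proportional to the system size, and left open whether it can be exact. The weak-coupling problem was analyzed in Ref.~\cite{Bacsi}. Minimal times are also known for the local bilinear control of a wave equation \cite{Beauchard}.

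Here we answer the question for the trapped one-dimensional condensate of Ref.~\cite{BC} in the hydrodynamic regime. We characterize the reachable spectra for every duration, with no restriction on the strength of the drive. One crossing of the cloud by spin sound is enough to steer any product of squeezed spin states, subject to a summability condition, into any other. Less than one crossing is not enough. The resonance condition of Ref.~\cite{BC} is therefore not needed, and an expansion can leave a signal as strong and as selective as desired.

Our main tool comes from inverse scattering. The coefficient $\beta(k)$ depends nonlinearly on a drive of finite duration, but the functions $\beta(k)$ that occur form a linear space. This is the idea behind selective pulses in magnetic resonance \cite{SLR} and $b$-modulation in optical fibres \cite{Wahls}. Korotyaev and Mokeev \cite{KM} proved it for square-integrable potentials. We prove the smoother version that a trap protocol requires. What is new here are its consequences for a field with a discrete spectrum.

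In Sec.~\ref{sec:theory} we reduce the spin dynamics to a scattering problem and invert it. Section~\ref{sec:1d} contains the main results. In Sec.~\ref{sec:qp} we restore the spin quantum pressure and bound its effect. We conclude in Sec.~\ref{sec:concl}.

\section{Theory of a driven two-component condensate}\label{sec:theory}

\subsection{Energy functional and co-moving coordinates}

We take two equally populated components in $D$ dimensions, in the isotropic potential $V=\omega^2(t)x^2/2$. We set $\hbar$, the atomic mass and the initial trap frequency to one. As in Ref.~\cite{BC}, $\omega^2$ may become negative. The intraspecies and interspecies couplings obey $g>g_{12}>0$, and we define $g_{d,s}=g\pm g_{12}$ and $\kappa=g_s/g_d\in(0,1)$.

Let $\rho$ and $s$ be the sum and the difference of the two densities. Their conjugate variables $\Theta$ and $\varphi$ are half the sum and half the difference of the two phases. To second order in the spin variables, the energy density is
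\begin{multline}
\frac{\rho}{2}\left[(\nabla\Theta)^2+(\nabla\varphi)^2\right]+s\nabla\Theta\cdot\nabla\varphi+V\rho\\
+\frac{g_d\rho^2+g_ss^2}{4}+\frac{(\nabla\rho)^2}{8\rho}+\frac{\rho}{8}\Big(\nabla\frac{s}{\rho}\Big)^2 .
\label{energy}
\end{multline}
Throughout we use the Thomas-Fermi approximation for the total density, which drops the term $(\nabla\rho)^2/8\rho$. The background is then the scaling solution \cite{Castin,Kagan}
\begin{equation}
\rho=\frac{R^2w}{g_d\ell^D},\quad \nabla\Theta=\frac{\dot\ell}{\ell}\,\mathbf x,\quad
\ddot\ell+\omega^2\ell=\frac{1}{\ell^{D+1}} .
\label{scaling}
\end{equation}
Here $R$ is the initial radius, $\mathbf y=\mathbf x/(R\ell)$ and $w=1-y^2$. Initially $\ell=1$ and $\dot\ell=0$.

\subsection{Bogoliubov modes}

With $\mathbf v=\nabla\Theta$, the spin fluctuations obey
\begin{align*}
\partial_ts+\nabla\cdot(s\mathbf v+\rho\nabla\varphi)&=0,\\
\partial_t\varphi+\mathbf v\cdot\nabla\varphi+\frac{g_ss}{2}-\frac{1}{4\rho}\nabla\cdot\Big(\rho\nabla\frac s\rho\Big)&=0 .
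\end{align*}
We put $\Omega=\sqrt{\kappa/2}$ and $A^2=R^D/(\Omega g_d)$. We introduce the fields $u=(R\ell)^Ds/A$ and $p=A\varphi$, which are canonically conjugate in the variable $\mathbf y$, and the conformal time
\begin{equation}
\eta=\Omega\int_0^t\ell^{-(D+2)/2}\,dt .
\label{eta}
\end{equation}
Primes on time-dependent quantities denote $\partial_\eta$. The equations of motion become
\begin{equation}
u'=ZLp,\qquad p'=-Z^{-1}u-\delta^2ZQu ,
\label{field}
\end{equation}
where $Z=\ell^{(D-2)/2}$, $L=-\nabla_y\cdot w\nabla_y$ and $Q=w^{-1}Lw^{-1}$. The small parameter is $\delta=\xi_s/(\sqrt2R)$, with $\xi_s=(\kappa R^2)^{-1/2}$ the initial spin healing length at the centre. The conserved magnetization is zero, so we work with functions of zero mean.

Until Sec.~\ref{sec:qp} we take the hydrodynamic limit $\delta=0$. The eigenfunctions of the time-independent operator $L$ then decouple exactly \cite{Fedichev,Rohringer}. For the components $u_k,p_k$ along a real eigenfunction with eigenvalue $k^2$, the instantaneous annihilation operator is
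\begin{equation}
z=\frac{1}{\sqrt2}\Big(\frac{u_k}{\sqrt{kZ}}+i\sqrt{kZ}\,p_k\Big).
\label{zdef}
\end{equation}
It satisfies the Zakharov-Shabat system
\begin{equation}
\begin{pmatrix}z\\z^\dag\end{pmatrix}'=
\begin{pmatrix}-ik&q\\q&ik\end{pmatrix}\begin{pmatrix}z\\z^\dag\end{pmatrix},
\quad q=-\frac{Z'}{2Z}.
\label{ZS}
\end{equation}
The density fluctuations obey the same hydrodynamic equations with $g_s$ replaced by $g_d$. They are therefore described by Eq.~\eqref{ZS} with $k$ replaced by $k/\sqrt\kappa$.

We call a \emph{protocol of duration $T$} any real $q\in H^1_0(0,T)$. This means that $q'$ is square integrable and $q(0)=q(T)=0$. We set $q=0$ at all other times. For $D=1$, Eqs.~\eqref{scaling} and \eqref{eta} give
\begin{equation}
\ell=e^{4\int_0^\eta q},\qquad
\omega^2=\frac{1-2\kappa\,(q'-2q^2)}{\ell^{3}},
\label{trap}
\end{equation}
and $t=\Omega^{-1}\int_0^\eta\ell^{3/2}d\eta$. Protocols are thus exactly the square-integrable modulations $\omega^2(t)$ that leave the cloud at rest, with some final size $\ell_f$, in the trap $\omega^2=\ell_f^{-3}$.

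Let $M(\eta,\eta_0)$ be the propagator of Eq.~\eqref{ZS}. It is entire in $k$ and has unit determinant. Its first row defines the Bogoliubov coefficients,
\begin{equation}
z(T)=\alpha(k)z(0)+\beta(k)z^\dag(0),
\end{equation}
and its second row is $(\beta(-k),\alpha(-k))$. For real $k$, reversing the sign of $k$ conjugates $\alpha$ and $\beta$, and $|\alpha|^2-|\beta|^2=1$. A mode that starts in its vacuum ends with $|\beta|^2$ particles.

\subsection{The inverse problem}\label{sec:inverse}

Let $\mathcal B_T$ be the real linear space of functions
\begin{equation}
\beta(k)=\int_0^TF(\xi)\,e^{ik(2\xi-T)}d\xi,\quad F\in H_0^1(0,T)\ \text{real}.
\label{BT}
\end{equation}
In this subsection we show that \emph{the map $q\mapsto\beta$ is a bijection from the protocols of duration $T$ onto $\mathcal B_T$.} Norms without a subscript are $L^2$ norms.

\subsubsection{Form of the Bogoliubov coefficients}

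The matrix $\mathcal N=\mathrm{diag}(e^{ik\eta},e^{-ik\eta})M(\eta,0)$ obeys
\begin{equation}
\mathcal N'=q\begin{pmatrix}0&e^{2ik\eta}\\e^{-2ik\eta}&0\end{pmatrix}\mathcal N .
\label{N}
\end{equation}
Its Dyson series gives Eq.~\eqref{BT} with $F=q+F_3+F_5+\dots$. Here $F_j(\xi)$ is the integral of $q(\eta_1)\cdots q(\eta_j)$ over $\eta_1<\dots<\eta_j$, at fixed alternating sum $\xi=\eta_1-\eta_2+\dots+\eta_j$. Since $\eta_1\le\xi\le\eta_j$, it vanishes outside $[0,T]$.

We use the $j-1$ gaps $\eta_{i+1}-\eta_i$ as integration variables. Each $\eta_i-\xi$ is a combination of gaps with coefficients $0,\pm1$, not all zero when $j\ge3$. We differentiate in $\xi$ and integrate the factor $q'$ over one of the gaps on which it depends. This yields
\[
\|F_j'\|_\infty\le j\,\|q'\|_1\,\|q\|_\infty^{j-1}\frac{T^{j-2}}{(j-2)!}.
\]
The sum over $j$ converges. Hence $\beta\in\mathcal B_T$, and
\begin{equation}
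\|F'-q'\|_\infty\le C\|q'\|^3 ,
\label{cubic}
\end{equation}
where $C$ depends only on $T$ and on an upper bound for $\|q'\|$.

\subsubsection{Uniqueness of the protocol}

For $\im k\ge0$, Eq.~\eqref{ZS} gives
\[
(|M_{11}|^2-|M_{21}|^2)'=2\im k\,(|M_{11}|^2+|M_{21}|^2)\ge0,
\]
so $\alpha$ has no zeros there. Let $\Psi(\eta)$ be the matrix formed by the first column of $M(\eta,0)$ and the second column of $M(\eta,T)$. The Riemann-Lebesgue lemma, applied to the Dyson series, shows that
\begin{equation}
\Psi=[1+o(1)]\,\mathrm{diag}\big(e^{-ik\eta},e^{ik(\eta-T)}\big)
\label{Psi}
\end{equation}
as $|k|\to\infty$ in the closed upper half plane. In particular, $\ln(e^{ikT}\alpha)$ is analytic there and vanishes at infinity. It is therefore fixed by its real part on the real axis, which is $\frac12\ln(1+|\beta|^2)$. Thus $\beta$ determines the whole of $M(T,0)$.

Now take two protocols with the same $\beta$, and mark the second by a tilde. The matrix $M(\eta,0)^{-1}\Psi(\eta)$ depends only on $M(T,0)$ and has determinant $\alpha\neq0$. Consequently $M(\eta,0)\tilde M(\eta,0)^{-1}=\Psi\tilde\Psi^{-1}$, which tends to the identity by Eq.~\eqref{Psi}. The symmetry $M(-k)=\sigma_xM(k)\sigma_x$ gives the same limit in the lower half plane. By Liouville's theorem $M=\tilde M$ for all $\eta$, and so $q=\tilde q$.

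\subsubsection{Construction of the protocol}

Given $F$, we construct $q$ as a limit of short kicks, using the Schur recursion \cite{SLR,Simon}. Let $\tau=T/J$ with $J$ an integer, and define
\[
b(\lambda)=\tau\sum_{j=0}^JF(j\tau)\lambda^j .
\]
Write $f^\sharp(\lambda)=f(1/\lambda)$. By the Fej\'er-Riesz theorem there is a real polynomial $a$, of degree at most $J$, such that
\begin{equation}
aa^\sharp-bb^\sharp=1,\quad a(0)>0,\quad a\ne0\ \text{for}\ |\lambda|\le1 .
\label{FR}
\end{equation}

Suppose that a real pair $(a,b)$ of degree at most $j$ satisfies Eq.~\eqref{FR}. By the maximum principle, $|\lambda^jb^\sharp/a|<1$ in the closed disc. Let $\gamma_j$ be the value of $\lambda^jb^\sharp/a$ at $\lambda=0$, and set
\begin{equation}
a_-=\frac{a-\gamma_j\lambda^jb^\sharp}{\sqrt{1-\gamma_j^2}},\qquad
b_-=\frac{b-\gamma_j\lambda^ja^\sharp}{\sqrt{1-\gamma_j^2}} .
\label{schur}
\end{equation}
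The new pair again satisfies Eq.~\eqref{FR}, and $b_-$ has no term $\lambda^j$. For $j\ge1$, the coefficient of $\lambda^j$ in $a_-a_-^\sharp-b_-b_-^\sharp=1$ shows that $a_-$ has no such term either. For $j=0$ the new pair is $(1,0)$. Descending from $j=J$ we therefore obtain
\begin{equation}
\begin{pmatrix}a&b\\b^\sharp&a^\sharp\end{pmatrix}
=\prod_{j=0}^{J}\frac{1}{\sqrt{1-\gamma_j^2}}
\begin{pmatrix}1&\gamma_j\lambda^j\\\gamma_j\lambda^{-j}&1\end{pmatrix},
\label{product}
\end{equation}
with larger $j$ on the left.

To take the limit we use a sum rule of Szeg\H{o} type \cite{Simon}. Expanding Eq.~\eqref{product} gives
\[
\ln a=-\tfrac12\sum_j\ln(1-\gamma_j^2)+\lambda\sum_j\gamma_j\gamma_{j+1}+O(\lambda^2),
\]
where $\gamma_j=0$ outside $0\le j\le J$. On the circle $\lambda=e^{i\theta}$ it follows that
\begin{align*}
\tfrac12\sum_j(\gamma_{j+1}-\gamma_j)^2
&\le-\sum_j\big[\ln(1-\gamma_j^2)+\gamma_j\gamma_{j+1}\big]\\
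&=\int_0^{2\pi}\frac{d\theta}{2\pi}(1-\cos\theta)\ln(1+|b|^2)\\
&\le\tfrac12\tau^3\|F'\|^2 .
\end{align*}
The last step uses $\ln(1+x)\le x$, Parseval's identity and the Cauchy-Schwarz inequality.

The piecewise linear function with values $\gamma_j/\tau$ at the points $j\tau$ thus has a derivative of norm at most $\|F'\|$. It vanishes outside $[-\tau,T+\tau]$. By the Arzel\`a-Ascoli theorem, a subsequence converges uniformly as $J\to\infty$ to a protocol $q$ with
\begin{equation}
\|q'\|\le\|F'\| .
\label{H1}
\end{equation}
At $\lambda=e^{2ik\tau}$, the product \eqref{product} is an Euler scheme for Eq.~\eqref{N} with a uniform error $o(\tau)$ per step, so it converges to $\mathcal N(T)$. Its entry $b$ converges to $\int Fe^{2ik\xi}d\xi$. Hence $q$ has the prescribed $\beta$, which completes the proof of the bijection.

By uniqueness the whole sequence converges, so Eq.~\eqref{schur} is also an algorithm for $q$. The same compactness argument, together with Eq.~\eqref{H1} and uniqueness, shows that $F\mapsto q$ is continuous from $H_0^1$ to the uniform norm. In particular, $\alpha(k)$ depends continuously on $F$.

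\subsection{Role of dimensionality}

Equation~\eqref{BT} implies $|\beta(k)|\le\|F\|_1e^{T|\im k|}$. For $q\ne0$, Jensen's formula then limits the number $\mathcal Z(r)$ of zeros of $\beta$ in $|k|\le r$:
\begin{equation}
\mathcal Z(r)=O(r),\qquad \liminf_{r\to\infty}\frac{\mathcal Z(r)}{r}\le\frac{2T}{\pi}.
\label{jensen}
\end{equation}
In $D=3$, the homogeneous harmonic polynomials of degree $l$ are eigenfunctions of $L$ with $k^2=2l$. A nontrivial protocol can therefore leave empty only $O(\sqrt{l_{\max}})$ of the surface multiplets with $l\le l_{\max}$, whatever its duration. In $D=2$ we have $q=0$ for every $\omega(t)$ and nothing is created, as is well known \cite{Fedichev,BC}. Among isotropic traps, only $D=1$ allows a finite set of modes to be excited exactly. We now turn to this case.

\section{Thomas-Fermi one-dimensional condensate}\label{sec:1d}

For $D=1$ the modes are the Legendre polynomials $P_n(y)$, which we normalize in $L^2(-1,1)$, and $k_n^2=n(n+1)$ with $n\ge1$. Spin sound travels along $dy/d\eta=\pm\sqrt{1-y^2}$. It crosses the cloud in the conformal time $\pi$, however the cloud moves. For a cloud that stays near its initial size, this is the laboratory time $\pi\sqrt{2g_d/g_s}$.

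We write $\alpha_n=\alpha(k_n)$ and $\beta_n=\beta(k_n)$. The value at $k_0=0$ records the final size, because Eqs.~\eqref{ZS} and \eqref{trap} give
\begin{equation}
\beta_0=\sinh\int_0^Tq\,d\eta=\sinh\big(\tfrac14\ln\ell_f\big).
\end{equation}
We call a sequence $(\beta_n)_{n\ge0}$ \emph{admissible} if $\beta_0$ is real and $\sum_nn^2|\beta_n|^2<\infty$.

\subsection{Particle creation}\label{sec:spectra}

The frequencies $k_n$ are not equally spaced. In the variable $\nu=(k^2+\frac14)^{1/2}$, however, they become $n+\frac12$. To use this, we decompose
\begin{equation}
\beta(k)=E_+(\nu)+\frac ikE_-(\nu),
\label{split}
\end{equation}
with $E_+=[\beta(k)+\beta(-k)]/2$ and $E_-=k[\beta(k)-\beta(-k)]/2i$.

By the Paley-Wiener theorem, $\mathcal B_T$ consists of the entire functions of exponential type at most $T$ that satisfy $\beta(-k)=\beta(k)^*$ and $k\beta\in L^2$ on the real axis. The functions $E_\pm$ are real power series in $k^2$, and hence in $\nu^2$. Passing from $k$ to $\nu$ changes neither the type nor the square integrability. So $\beta\in\mathcal B_T$ exactly when $E_\pm$ are real, even, entire functions of $\nu$ of type at most $T$, with $\nu E_+\in L^2$, $E_-\in L^2$ and $E_-(\frac12)=0$.

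A second use of the Paley-Wiener theorem turns these conditions into
\begin{equation}
E_\pm(\nu)=\int_0^Tf_\pm(\vartheta)\cos\nu\vartheta\,d\vartheta ,
\label{Epm}
\end{equation}
where the real functions $f_\pm$ are subject only to
\begin{equation}
\begin{split}
&f_+\in H^1(0,T),\qquad f_+(T)=0,\\
&f_-\in L^2(0,T),\qquad \ip{f_-}{c_0}=0 .
\end{split}
\label{fpm}
\end{equation}
Here $c_n(\vartheta)=\cos(n+\frac12)\vartheta$, and $\ip{\cdot}{\cdot}$ is the $L^2$ product. At the mode frequencies we find
\begin{equation}
\re\beta_n=\ip{f_+}{c_n},\qquad k_n\im\beta_n=\ip{f_-}{c_n}.
\label{samples}
\end{equation}

We integrate the first relation by parts and apply Bessel's inequality on each interval $[j\pi,(j+1)\pi]$. This shows that every protocol gives an admissible sequence. For the converse, note that the $c_n$ form an orthogonal basis of $L^2(0,\pi)$ with squared norm $\pi/2$. They are the eigenfunctions of $-\partial_\vartheta^2$ with a Neumann condition at $0$ and a Dirichlet condition at $\pi$. A function thus lies in $H^1$ and vanishes at $\pi$ exactly when $n$ times its coefficients is square summable. For $T\le\pi$ we extend $f_\pm$ by zero and invert Eq.~\eqref{samples}:
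\begin{equation}
f_+=\frac2\pi\sum_{n\ge0}c_n\re\beta_n,\quad
f_-=\frac2\pi\sum_{n\ge1}c_nk_n\im\beta_n .
\label{series}
\end{equation}
Combining this with Sec.~\ref{sec:inverse} gives our central result.

\emph{Every protocol produces an admissible sequence. Every admissible sequence is produced by exactly one protocol of duration $T=\pi$. It is produced by a protocol of duration $T<\pi$ if and only if both series in Eq.~\eqref{series} vanish on $(T,\pi)$.}

Longer durations add no new spectra. They also lose none, since waiting only rotates the phases of the $\beta_n$.

Inserting Eq.~\eqref{series} into Eqs.~\eqref{Epm} and \eqref{split} gives, at $T=\pi$,
\begin{equation}
\beta(k)=\frac{S(k)}{\pi}\sum_{n\ge0}\frac{(-1)^n(2n+1)}{k_n^2-k^2}
\Big[\re\beta_n+\frac{ik_n}{k}\im\beta_n\Big],
\label{interp}
\end{equation}
where $S(k)=\cos\big(\pi\sqrt{k^2+1/4}\big)$. The trap frequency follows in three steps. A Fourier transform gives $F$, the recursion \eqref{schur} gives $q$, and Eq.~\eqref{trap} gives $\omega^2$. Several consequences are immediate.

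(i) Keeping a single term $n=m\ge1$ in Eq.~\eqref{interp} puts any chosen number $N_m=|\beta_m|^2$ of particles in mode $m$. All other spin modes end in their vacuum, and the cloud returns to rest at its initial size. This works for every $m$ and every $g_s/g_d$. By comparison, weak free breathing at frequency $\sqrt3$ is resonant at first order only if $2\Omega k_m=\sqrt3$. That is the condition $m(m+1)=3g_d/2g_s$ of Ref.~\cite{BC}.

(ii) The final size and the spectrum can be chosen independently. Keeping only $n=0$ expands the cloud by any factor without creating a single spin phonon. Adding a second term makes the same expansion populate one mode as strongly as desired.

(iii) If the $N_n$ decay exponentially, the series \eqref{series} are real analytic. They cannot vanish on an interval unless they vanish identically. Apart from $q=0$, no protocol with $T<\pi$ can therefore produce an empty spectrum, a spectrum on finitely many modes or a Planck spectrum.

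(iv) If only finitely many $\beta_n$ are nonzero, $k\beta$ is a multiple of $k\cos(\pi k)/(1+k^2)$ plus an integrable function. Then $F'$ is bounded, and so is $q'$ by Eq.~\eqref{cubic}. Since $q$ does not depend on $\kappa$, Eq.~\eqref{trap} shows that the trap stays confining for all $\kappa<1/(2\|q'\|_\infty)$. Slow spin sound is thus an advantage.

(v) Exact selectivity is also possible with arbitrarily weak driving, for any $\kappa$. Take the protocol in (i) with $\beta_m=\sinh r$. By Eqs.~\eqref{cubic} and \eqref{H1}, $\omega^2=1+O(r)$ uniformly. Append a waiting time that makes $\alpha_m$ positive. After $j$ repetitions $N_m=\sinh^2(jr)$, and all other spin modes are empty.

\subsection{Squeezed states and correlations}

Prescribing $\beta_n$ does not yet prescribe the quantum state, whose squeezing phase also involves $\alpha_n$. That coefficient depends nonlinearly on the whole sequence. We deal with this by a fixed-point argument, which also allows for an excited initial state.

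A product of squeezed vacua is defined by $(z_n-\zeta_nz_n^\dag)|\zeta\rangle=0$ for all $n\ge1$. Here $|\zeta_n|=\tanh r_n$, and mode $n$ holds $N_n=\sinh^2r_n$ particles. A protocol maps $\zeta^{\rm in}$ to
\begin{equation}
\zeta_n^{\rm out}=\frac{\alpha_n\zeta_n^{\rm in}+\beta_n}{\beta_n^*\zeta_n^{\rm in}+\alpha_n^*}
=\frac{\chi_n+v_n}{1+v_n^*\chi_n},
\label{mobius}
\end{equation}
where $\chi_n=(\alpha_n/\alpha_n^*)\zeta_n^{\rm in}$ and $v_n=\beta_n/\alpha_n^*$. For given $\chi_n$ and $\zeta_n^{\rm out}$, this is a real-linear equation for $v_n$. Its solution is
\begin{equation}
v_n=\frac{\zeta_n^{\rm out}(1-|\chi_n|^2)-\chi_n(1-|\zeta_n^{\rm out}|^2)}{1-|\chi_n\zeta_n^{\rm out}|^2},
\label{vn}
\end{equation}
and the triangle inequality gives $|v_n|\le\tanh(r_n^{\rm in}+r_n^{\rm out})$.

Fix $\beta_0$, and fix initial and target states with $\sum_nn^2N_n<\infty$. The set
\[
\mathcal K=\big\{(\beta_n)_{n\ge1}:\ |\beta_n|\le\sinh(r_n^{\rm in}+r_n^{\rm out})\big\}
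\]
is convex, and it is compact in the norm $(\sum n^2|\beta_n|^2)^{1/2}$. For a point of $\mathcal K$, take its protocol of duration $\pi$ and compute $\alpha_n$ and $\chi_n$. Define $v_n$ by Eq.~\eqref{vn} with the target values of $\zeta_n^{\rm out}$, and set
\begin{equation}
\hat\beta_n=\frac{\alpha_n^*}{|\alpha_n|}\,\frac{v_n}{\sqrt{1-|v_n|^2}} .
\end{equation}
The map $\beta\mapsto\hat\beta$ sends $\mathcal K$ into itself.

This map is continuous. Indeed, Eqs.~\eqref{split}, \eqref{Epm} and \eqref{series} make $F\in H^1_0$ a bounded real-linear function of the sequence. Each $\alpha_n$ is continuous in $F$, and $|\alpha_n|\ge1$. Finally, convergence of each coordinate implies convergence in norm on $\mathcal K$.

Schauder's theorem now provides a fixed point. There $|\alpha_n|^2=1+|\beta_n|^2=(1-|v_n|^2)^{-1}$, so $\beta_n/\alpha_n^*=v_n$ and Eq.~\eqref{mobius} holds. We have shown the following.

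\emph{Any product of squeezed vacua with $\sum_nn^2N_n<\infty$ can be steered exactly into any other, with any final size $\ell_f$, by a protocol of duration $\pi$. These are all the spin states that can be reached from the vacuum.} By (iii) above, the duration cannot be reduced.

In terms of observables, the spin-density correlation function after the protocol differs from its value in the final vacuum by
\begin{multline}
\Delta G_s^{(2)}(y,y')=\frac{\ell_f^{-5/2}}{\Omega g_dR}\sum_{n\ge1}k_nP_n(y)P_n(y')\\
\times\Big\{N_n+\sqrt{N_n(N_n+1)}\,\cos\big[2k_n(\eta-T)-\arg\zeta_n\big]\Big\}.
\label{G2}
\end{multline}
This follows from Eq.~\eqref{zdef} and $\langle z_n^2\rangle=\zeta_n/(1-|\zeta_n|^2)$. All the occupations and phases in Eq.~\eqref{G2} can be set independently.

\subsection{Selectivity of faster protocols}

For $T<\pi$, some of the particles created from the vacuum must end up outside a target mode $m$. One might expect exponential amplification to make their share negligible at high gain. We now show that it cannot, by computing the supremum of $N_m/\sum_{n\ge1}N_n$.

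The real and imaginary parts of the $\beta_n$ are controlled by the independent functions $f_\pm$. The supremum is therefore the larger of the two suprema obtained from each part alone. Both involve the overlaps $I_{mn}=\int_0^Tc_mc_n\,d\vartheta$, namely
\begin{align*}
I_{nn}&=\frac T2+\frac{\sin(2n+1)T}{2(2n+1)},\\
I_{m0}&=\frac{\sin mT}{2m}+\frac{\sin(m+1)T}{2(m+1)} .
\end{align*}

For the real parts, Parseval's identity gives
\[
\sum_{n\ge1}(\re\beta_n)^2=\frac\pi2\|f_+\|^2-\ip{f_+}{c_0}^2 .
\]
This form is positive definite on $L^2(0,T)$ because $I_{00}<\pi/2$, and the allowed $f_+$ are dense in that space. We invert the rank-one perturbation and use the Cauchy-Schwarz inequality. The supremum of $\ip{f_+}{c_m}^2$ divided by the form is $\frac2\pi[I_{mm}+I_{m0}^2/(\frac\pi2-I_{00})]$.

For the imaginary parts, write $f_-=-\partial_\vartheta^2\psi-\psi/4$ with $\psi=\partial_\vartheta\psi=0$ at $\vartheta=T$. Integration by parts gives $\ip{f_-}{c_n}=k_n^2\ip{\psi}{c_n}+\partial_\vartheta\psi(0)$. The constraint in Eq.~\eqref{fpm} is therefore $\partial_\vartheta\psi(0)=0$. Hence $\im\beta_n=k_n\ip{\psi}{c_n}$ and
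\[
\sum_{n\ge1}(\im\beta_n)^2=\frac\pi2\int_0^T\Big[(\partial_\vartheta\psi)^2-\frac{\psi^2}{4}\Big]d\vartheta .
\]
This form is positive definite on the $H^1$ functions with $\psi(T)=0$, since $(\pi/2T)^2>1/4$. The allowed $\psi$ are dense in that space. The maximizer of the ratio solves $-\partial_\vartheta^2\psi-\psi/4\propto c_m$ with $\partial_\vartheta\psi(0)=\psi(T)=0$. It is $\psi=c_m-c_0\,c_m(T)/c_0(T)$, and the ratio equals $\frac2\pi[I_{mm}-I_{m0}c_m(T)/c_0(T)]$.

We conclude that \emph{every nontrivial protocol of duration $T<\pi$ obeys}
\begin{multline}
\frac{N_m}{\sum_{n\ge1}N_n}\le\Phi_m(T)\equiv\frac2\pi I_{mm}\\
+\frac2\pi\max\Big\{\frac{I_{m0}^2}{\pi/2-I_{00}},\ -I_{m0}\frac{c_m(T)}{c_0(T)}\Big\}.
\label{limit}
\end{multline}
\emph{For every prescribed $N_m>0$, this bound is approached arbitrarily closely.} The last statement holds because $\mathcal B_T$ is a linear space, so $\beta$ can be rescaled at will.

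We have $\Phi_m(T)<1$. Both suprema are attained in the completed spaces, and the value one would require a nonzero finite cosine sum that vanishes on $(T,\pi)$. At fixed $T$ and large $m$, $\Phi_m=T/\pi+O(1/m)$. The best share of a high mode is thus the duration measured in sound crossings, at any gain.

\subsection{Leaving the density modes unexcited}

The protocols found so far generally squeeze the density modes as well. These end in their vacuum exactly when $\beta(k_j/\sqrt\kappa)=0$ for all $j\ge1$. Consider a nonzero admissible target with finitely many nonzero $\beta_n$. We assume that no populated spin mode is degenerate with a density mode. This assumption is necessary, since degenerate modes share the same $\beta$.

The function $S_d(k)=-S(\sqrt\kappa\,k)/(\pi\kappa k^2)$ is even and entire, of type $\pi\sqrt\kappa$. It is real and bounded on the real axis, and $S_d(0)=1$. Its zeros are exactly the points $\pm k_j/\sqrt\kappa$. We apply Eq.~\eqref{interp} with each nonzero $\beta_n$ replaced by $\beta_n/S_d(k_n)$, and multiply the result by $S_d(k)$. The product has all the required values and belongs to $\mathcal B_{T_*}$, where
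\begin{equation}
T_*=\pi\big(1+\sqrt{g_s/g_d}\big).
\label{Tstar}
\end{equation}

To see that no shorter protocol exists, we count zeros. Any solution $\beta$ vanishes at all but finitely many $\pm k_n$ and at all $\pm k_j/\sqrt\kappa$. A point common to the two families satisfies $Y^2-\kappa X^2=1-\kappa$, with $X=2n+1$ and $Y=2j+1$. Suppose there are infinitely many such points. Along them, $Y-\sqrt\kappa X=(1-\kappa)/(Y+\sqrt\kappa X)$ decreases strictly to zero. The integer differences between consecutive points then make $\Delta Y-\sqrt\kappa\Delta X$ nonzero but arbitrarily small, which forces $\Delta X\to\infty$. Common points thus have zero density.

It follows that $\mathcal Z(r)\ge2(1+\sqrt\kappa)r-o(r)$, and Eq.~\eqref{jensen} gives $T\ge T_*$. \emph{The minimal duration that produces the target and leaves every density mode in its vacuum is $T_*$, the sum of the spin and density crossing times.}

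\subsection{Uniform systems}

The method also applies to a Luttinger liquid on a ring of length $\Lambda$, with sound speed $c(t)$ and Luttinger parameter $K(t)$. Its standing waves obey Eq.~\eqref{ZS} with $k_n=n$, $Z=K$ and $\eta=(2\pi/\Lambda)\int c\,dt$. We write Eq.~\eqref{BT} as $\beta(k)=\int_{-T}^Tf(\vartheta)e^{ik\vartheta}d\vartheta$.

For $T>\pi$, let $W$ be the indicator of $[-\pi,\pi]$ averaged over shifts in $[\pi-T,T-\pi]$. This is a trapezoid whose translates by multiples of $2\pi$ sum to one. With $\beta_{-n}=\beta_n^*$, the choice
\[
f(\vartheta)=\frac{W(\vartheta)}{2\pi}\sum_{n\in\mathbb Z}\beta_ne^{-in\vartheta}
\]
realizes any admissible sequence. For $T\le\pi$, on the other hand, $\beta_n=0$ for all $n\ne0$ forces $f$ to be constant on $(-\pi,\pi)$. Since $f(\pm T)=0$, it then vanishes. Within our class of protocols, \emph{exact transfer between ground states with different $K$ is possible if and only if $\int c\,dt>\Lambda/2$.}

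Such a transfer can also be made monotonic, at the price of a longer duration. For a small change of $K$, $F$ is a trapezoid of height $O(\beta_0)$. By Eqs.~\eqref{cubic} and \eqref{H1}, $|q-F|\le C|\beta_0|^3\min(\eta,T-\eta)$, so $q$ has a fixed sign. Any finite change of $K$ can be composed of such steps, whose number does not depend on $\Lambda$.

Exact ground-state transfer in a time proportional to $\Lambda$ is therefore possible with $K$ confined between its initial and final values. This provides exact many-mode solutions of the kind sought in Ref.~\cite{RC}. We do not determine the threshold of that work, which concerns finitely many modes and a bounded interaction.

\section{Effect of the spin quantum pressure}\label{sec:qp}

We return to the one-dimensional trap and keep $\delta>0$ in Eq.~\eqref{field}. The Legendre modes are now coupled. Ordinary perturbation theory fails, because the form $Q[h]=\int w\,[\partial_y(h/w)]^2dy$ that defines $Q$ diverges for $h=P_n$. We nevertheless obtain an error bound for the correlations of the measurable components $u_n=\ip{P_n}{u}$.

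We fix a protocol, a bounded time window and the mode indices. Constants may depend on these, but not on $\delta\le1$. The system starts in the ground state of $\frac12\ip{p}{Lp}+\frac12\ip{u}{Bu}$, where $B=1+\delta^2Q$. The squared frequencies $\varpi_j^2$ of this Hamiltonian are the eigenvalues of $L^{1/2}BL^{1/2}\ge L$, and are therefore discrete and positive. Let $d_j$ be the corresponding annihilation operators.

For a linear observable
\[
\mathcal O=\int(fu+hp)\,dy=\sum_j(o_jd_j+\tilde o_jd_j^\dag)
\]
we define $\|\mathcal O\|_\pm^2=\sum_j\varpi_j^{\pm1}(|o_j|^2+|\tilde o_j|^2)$. Passing to the normal coordinates gives
\begin{align*}
\|\mathcal O\|_+^2&=\ip{f}{Lf}+\ip{h}{Bh},\\
\|\mathcal O\|_-^2&=\ip{f}{B^{-1}f}+\ip{h}{L^{-1}h}.
\end{align*}
By the Cauchy-Schwarz inequality, ground-state correlations obey
\begin{equation}
|\langle\mathcal O_1\mathcal O_2\rangle|\le\|\mathcal O_1\|_\pm\|\mathcal O_2\|_\mp .
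\label{dual}
\end{equation}

The Heisenberg evolution is bounded in both norms, uniformly in $\delta$. To see this, note that the classical quantity
\[
\mathcal E=Z\ip{p}{Lp}+Z^{-1}\|u\|^2+Z\delta^2Q[u]
\]
satisfies $|\mathcal E'|\le2|q|\mathcal E$. The classical flow and its inverse are thus uniformly bounded in the energy norm, which is $\mathcal E^{1/2}$ at $Z=1$. Now $\|\mathcal O\|_-$ is the norm dual to this one. Likewise, $\|\mathcal O\|_+$ is the energy norm of the vector $(h,-f)$, which represents $\mathcal O$ through the conserved symplectic form. Both bounds follow.

We next cut off the Legendre polynomials near the edges. Let $h_n=P_n\min(1,w/\epsilon)-\mu_nw$, where the constant $\mu_n=O(\epsilon)$ makes the mean vanish. Since $h_n/w=P_n/\max(w,\epsilon)-\mu_n$, we have $\|h_n-P_n\|^2=O(\epsilon)$ and $Q[h_n]=O(\epsilon^{-2})$. The choice $\epsilon=\delta^{2/3}$ gives
\begin{equation}
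\|h_n-P_n\|+\delta\,Q[h_n]^{1/2}=O(\delta^{1/3}).
\label{cutoff}
\end{equation}
The function $f_n=k_n^2L^{-1}h_n$ is then also within $O(\delta^{1/3})$ of $P_n$ in $L^2$.

The observables $U_n=\ip{f_n}{u}$, $V_n=\ip{h_n}{p}$ and $u_n$ are bounded in $\|\cdot\|_+$, and $\|U_n-u_n\|_-=O(\delta^{1/3})$. Equation~\eqref{field} gives
\begin{gather*}
U_n'=Zk_n^2V_n,\qquad V_n'=-Z^{-1}U_n+\mathcal R_n,\\
\mathcal R_n=Z^{-1}\ip{f_n-h_n}{u}-\delta^2Z\ip{h_n}{Qu}.
\end{gather*}
By Eq.~\eqref{cutoff} and the Cauchy-Schwarz inequality for the form $Q$, $\|\mathcal R_n\|_-=O(\delta^{1/3})$.

Define $\hat z_n$ from $U_n$ and $V_n$ as in Eq.~\eqref{zdef}. It solves Eq.~\eqref{ZS} up to a source proportional to $\mathcal R_n$. Duhamel's formula gives
\begin{equation}
\big\|\hat z_n(\eta)-M_{11}\hat z_n(0)-M_{12}\hat z_n^\dag(0)\big\|_-=O(\delta^{1/3}),
\label{duhamel}
\end{equation}
where $M=M(\eta,0)$ is the hydrodynamic propagator at $k=k_n$.

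It remains to check the initial state. In the static trap, $\hat z_n'+ik_n\hat z_n=i\sqrt{k_n/2}\,\mathcal R_n$. We compare the coefficients of $d_j^\dag$ on the two sides and use $(\varpi_j+k_n)^2\ge4k_n\varpi_j$. This yields
\[
\big\|\hat z_n(0)|0\rangle\big\|^2\le\tfrac18\|\mathcal R_n\|_-^2=O(\delta^{2/3}).
\]
Moreover, $[U_n,V_m]=i\ip{f_n}{h_m}$ differs from its canonical value by $O(\delta^{1/3})$. All second moments of the $\hat z_n(0)$ and their adjoints therefore equal those of the hydrodynamic vacuum up to $O(\delta^{1/3})$.

Together with Eqs.~\eqref{dual} and \eqref{duhamel}, this proves that
\begin{equation}
\langle u_n(\eta_1)u_m(\eta_2)\rangle_\delta
=\langle u_n(\eta_1)u_m(\eta_2)\rangle_{\delta=0}+O(\delta^{1/3}),
\label{error}
\end{equation}
uniformly in the time window. \emph{On the Thomas-Fermi background, a protocol designed in Sec.~\ref{sec:1d} and applied to the ground state reproduces each Legendre component of the target correlations up to $O[(\xi_s/R)^{1/3}]$.} We do not claim that this exponent is optimal. The estimate is not uniform in the gain or in the mode index.

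\section{Conclusions}\label{sec:concl}

We have characterized the particle creation that a time-dependent harmonic trap can induce in the hydrodynamic spin modes of a one-dimensional two-component condensate. One sound crossing suffices to prepare any product of squeezed states with $\sum_nn^2N_n<\infty$, at any final size and for any ratio $g_s/g_d$. At that duration the protocol is uniquely fixed by the final size and the pair-creation amplitudes. Faster protocols obey the sharp, gain-independent limit \eqref{limit}. Keeping the density branch in its vacuum costs exactly one more crossing, by density sound. For experiments, this means that the single-mode correlation patterns predicted in Ref.~\cite{BC} can be produced in a chosen mode and with a chosen phase, without tuning the scattering lengths.

These results assume a Thomas-Fermi background and the quadratic Bogoliubov theory. The exact cancellations and the lower bounds on the duration refer to the hydrodynamic limit, which Eq.~\eqref{error} shows is approached for each fixed protocol. All durations are counted in conformal time.

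Two extensions seem natural. Anisotropic traps couple different modes, and may allow entanglement between them to be designed. Back-reaction, which lies outside the present theory, eventually limits the gain. The protocols that attain Eq.~\eqref{Tstar} offer a simple starting point for studying it, since at the Bogoliubov level they can leave the cloud at rest with exactly one excited mode.

\begin{thebibliography}{99}
\bibitem{Parker} L. Parker, Phys. Rev. \textbf{183}, 1057 (1969).
\bibitem{Moore} G. T. Moore, J. Math. Phys. \textbf{11}, 2679 (1970).
\bibitem{Fedichev} P. O. Fedichev and U. R. Fischer, Phys. Rev. A \textbf{69}, 033602 (2004).
\bibitem{Viermann} C. Viermann \emph{et al.}, Nature \textbf{611}, 260 (2022).
\bibitem{Sparn} M. Sparn \emph{et al.}, Phys. Rev. Lett. \textbf{133}, 260201 (2024).
\bibitem{Gondret} V. Gondret \emph{et al.}, \emph{Observation of entanglement in a cold atom analog of cosmological preheating}, Phys. Rev. Lett. (2025).
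\bibitem{Cominotti} R. Cominotti \emph{et al.}, Phys. Rev. Lett. \textbf{128}, 210401 (2022).
\bibitem{BC} S. Butera and I. Carusotto, \emph{Particle creation in the spin modes of a dynamically oscillating two-component Bose-Einstein condensate}, arXiv:2105.09349.
\bibitem{Schmidt24} C. F. Schmidt \emph{et al.}, \emph{Cosmological particle production in a quantum field simulator as a quantum mechanical scattering problem}, arXiv:2406.08094.
\bibitem{Schmidt26} C. F. Schmidt and S. Floerchinger, \emph{Inverse scattering \& isospectrality in (analog) cosmology}, arXiv:2611.13871.
\bibitem{Cortinovis} M. Cortinovis, F. Lingua, and D. B. Haviland, \emph{Solving the inverse parametric problem}, arXiv:2512.15453.
\bibitem{Vachaspati} T. Vachaspati, \emph{Unexciting classical backgrounds}, Phys. Rev. D \textbf{105}, 056008 (2022).
\bibitem{Dupays} L. Dupays, B. D\'ora, and A. del Campo, \emph{Exact dynamics and shortcuts to adiabaticity in the Tomonaga-Luttinger liquid}, arXiv:2401.17884.
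\bibitem{RC} A. Rahmani and C. Chamon, \emph{Optimal control for unitary preparation of many-body states: application to Luttinger liquids}, arXiv:1011.3061.
\bibitem{Bacsi} \'A. B\'acsi, M. Haque, and B. D\'ora, \emph{Optimal protocols for finite-duration quantum quenches in the Luttinger model}, arXiv:1902.09320.
\bibitem{Beauchard} K. Beauchard, J. Differential Equations \textbf{250}, 2064 (2011).
\bibitem{SLR} J. Pauly, P. Le Roux, D. Nishimura, and A. Macovski, IEEE Trans. Med. Imaging \textbf{10}, 53 (1991).
\bibitem{Wahls} S. Wahls, \emph{Generation of time-limited signals in the nonlinear Fourier domain via $b$-modulation}, Proc. European Conference on Optical Communication (2017).
\bibitem{KM} E. Korotyaev and D. Mokeev, \emph{Inverse resonance scattering for massless Dirac operators on the real line}, arXiv:2009.07031.
\bibitem{Castin} Y. Castin and R. Dum, Phys. Rev. Lett. \textbf{77}, 5315 (1996).
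\bibitem{Kagan} Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A \textbf{54}, R1753 (1996).
\bibitem{Rohringer} W. Rohringer \emph{et al.}, \emph{Non-equilibrium scale invariance and shortcuts to adiabaticity in a one-dimensional Bose gas}, arXiv:1312.5948.
\bibitem{Simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle}, Part 1 (American Mathematical Society, Providence, 2005).
\end{thebibliography}

\end{document}
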